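\documentclass[11pt]{amsart}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{rem}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Transmission eigenvalue-free regions by duality]{Transmission eigenvalue-free regions near the real axis by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Vodev's theorem on eigenvalue-free regions for the interior transmission problem with a damping
term that is nonzero on the boundary. The proof rests on the Green formula and on one spectral cutoff on the boundary. It uses no
Dirichlet-to-Neumann maps, parametrices or pseudodifferential calculus. It also gives more: the neighbourhoods of the Dirichlet
eigenvalues need not be removed, and neither a jump in the leading coefficients nor a polynomial resolvent bound is required.
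\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof, and a stronger form, of the main theorem of Vodev \cite{kn:V3}.
We work in his setting. Let $\mathcal{O}\subset\mathbb{R}^d$, $d\ge2$, be a bounded open set, possibly empty, with smooth boundary
$\Gamma_0$ and connected complement. Let $\Omega_\sharp\supset\overline{\mathcal{O}}$ be a domain in $\{|x|\le R_0\}$ with smooth
boundary $\Gamma$, and put $\Omega=\Omega_\sharp\setminus\overline{\mathcal{O}}$. The coefficients
$c_j,n_j\in C^\infty(\mathbb{R}^d\setminus\mathcal{O})$, $j=1,2$, are positive, and constant for $|x|\ge R_0+1$. The damping
$m\in C^\infty(\overline\Omega)$ is everywhere non-negative or everywhere non-positive. We call $\lambda\in\mathbb{C}$ a transmission
eigenvalue when some nonzero pair $(u_1,u_2)\in H^2(\Omega)^2$ solves
\begin{equation}\label{eq:problem}
\left\{
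\begin{array}{l}
(\nabla c_1\nabla+\lambda^2n_1+i\lambda m)u_1=0\quad\mbox{in}\quad\Omega,\\
(\nabla c_2\nabla+\lambda^2n_2)u_2=0\quad\mbox{in}\quad\Omega,\\
u_1=u_2,\ c_1\partial_\nu u_1=c_2\partial_\nu u_2\quad\mbox{on}\quad\Gamma,\\
u_1=u_2=0\quad\mbox{on}\quad\Gamma_0,
\end{array}
\right.
\end{equation}
with $\nu$ the inner unit normal. We always assume
\begin{equation}\label{eq:m}
m\neq0\quad\mbox{at every point of}\quad\Gamma.
\end{equation}

Write $\widetilde G_j$ for the Dirichlet realization of $-n_j^{-1}\nabla c_j\nabla$ on $L^2(\mathbb{R}^d\setminus\mathcal{O};n_jdx)$,
and $\mathcal{R}_j(\lambda)=(\widetilde G_j-(\lambda+i0)^2)^{-1}$, $\lambda>0$, for its outgoing resolvent. Fix
$\chi_0\in C_0^\infty(\mathbb{R}^d)$ equal to $1$ for $|x|\le R_0+2$. The second hypothesis is
\begin{equation}\label{eq:res}
\left\|\partial_x^\alpha\chi_0\mathcal{R}_j(\lambda)\chi_0\right\|_{L^2\to L^2}\lesssim\lambda^{|\alpha|-1}\tau_j(\lambda),
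\quad|\alpha|\le2,\quad\lambda\gg1,
\end{equation}
with a non-decreasing function $\tau_j:(0,\infty)\to[1,\infty)$. This is a part of condition (1.7) in \cite{kn:V3}.
It is classical that $\chi_0\mathcal{R}_j(\lambda)\chi_0:L^2\to H^2$ exists and is continuous in $\lambda\in(0,\infty)$
(see \cite[Chapter 4]{kn:DZ}). So (\ref{eq:res}) holds, with a larger constant, for all $\lambda\ge1/2$.

Put $g_2=\frac{c_2}{n_2}|\xi|^2$ and let $\varphi$ be a defining function of $\Gamma$, negative in $\Omega$. Following \cite{kn:V2},
$\Gamma$ is called $g_2$-strictly concave if $\{g_2,\{g_2,\varphi\}\}>0$ wherever $\varphi=\{g_2,\varphi\}=0$ and $g_2=1$.
For constant coefficients this means that $\Gamma$ is positively curved, like a sphere. Define
$$k_1=\left\{\begin{array}{ll}0&\mbox{if } n_1/c_1>n_2/c_2\mbox{ on }\Gamma,\\ 1&\mbox{otherwise},\end{array}\right.$$
$$k_2=\left\{\begin{array}{ll}0&\mbox{if $\Gamma$ is $g_2$-strictly concave and }
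\lambda^{-1/2}\tau_2(\lambda)\to0\mbox{ as }\lambda\to\infty,\\ 1&\mbox{otherwise}.\end{array}\right.$$

We recall what is known, referring to \cite{kn:CV} for the general theory. Robbiano \cite[Theorem 8]{kn:R} proved that damping
keeps the eigenvalues out of an exponentially thin neighbourhood of the real axis. Vodev \cite{kn:V2} found much wider regions
when $c_1\neq c_2$ on $\Gamma$, the boundary is $g_2$-strictly concave and every geodesic reaches it. In \cite{kn:V3} he replaced
the geometric conditions by resolvent bounds. His main result, Theorem 1.2 there, assumes (\ref{eq:m}), (\ref{eq:res}) with
$\tau_j(\lambda)\le\lambda^{q_0}$ for $j=1,2$, and $c_1\neq c_2$ on $\Gamma$. It concerns the region
$$\Lambda(C)=\left\{|\lambda|>1,\ |{\rm Im}\,\lambda|\le
C|\lambda|^{-\ell_1-\ell_2}\tau_1(|\lambda|)^{-10+4\ell_1}\tau_2(|\lambda|)^{-2}\right\}.$$
Here $\ell_2=k_2$, while $\ell_1=0$ if $k_1=0$, $c_1<c_2$ on $\Gamma$ and $\lambda^{-1/4}\tau_1(\lambda)\to0$, and $\ell_1=1$ otherwise.
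The conclusion is that for some $C>0$ and each $N>12q_0+2$ there is $C_N>0$ for which $\Lambda(C)\setminus\mathcal{L}_N(C_N)$
contains no eigenvalue. The removed set $\mathcal{L}_N(C_N)$ consists of the $\lambda$ within distance $C_N|\lambda|^{-N}$ of a
square root of a Dirichlet eigenvalue of $-n_2^{-1}\nabla c_2\nabla$ in $\Omega$.

We treat the two sides of the real axis separately. The first statement is Theorem 1.1 of \cite{kn:V3}, which we reprove
in a few lines.

\begin{Theorem}\label{th:easy}
Assume (\ref{eq:m}), and (\ref{eq:res}) for $j=1$. Then, for some $C>0$, no transmission eigenvalue satisfies
$$-C\tau_1(|\lambda|)^{-2}\le{\rm sign}(m)\,{\rm Im}\,\lambda\le0,\quad|\lambda|>1.$$
\end{Theorem}

The second statement is our main result.

\begin{Theorem}\label{th:main}
Assume (\ref{eq:m}), and (\ref{eq:res}) for $j=2$. Then, for some $C>0$, no transmission eigenvalue satisfies
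$$0<{\rm sign}(m)\,{\rm Im}\,\lambda\le C|\lambda|^{-k_1-k_2}\tau_2(|\lambda|)^{-2},\quad|\lambda|>1.$$
\end{Theorem}

\begin{rem}\label{rem:full}
We have $k_j\le\ell_j$, $\tau_j\ge1$ and $10-4\ell_1\ge2$, so the two regions above cover $\Lambda(C)$. Hence all of
$\Lambda(C)$ is free of eigenvalues for small $C$. This contains Theorem 1.2 of \cite{kn:V3}, for all values of $\ell_1,\ell_2$.
\end{rem}

\begin{rem}
Under the hypotheses of \cite{kn:V3}, the set $\mathcal{L}_N(C_N)$ lies in $\Lambda(C)$ for large $|\lambda|$. Thus it has no
eigenvalues at high frequency, a point left open in that paper. Note also that we place no restriction on $c_1-c_2$
or on the growth of $\tau_j$, and that $\tau_1$ does not occur in Theorem \ref{th:main}.
\end{rem}

The proof in \cite{kn:V3} inverts a difference of two Dirichlet-to-Neumann maps. It requires their parametrices in the elliptic
region, taken from \cite{kn:V1}, separate estimates in the hyperbolic and glancing regions, and an estimate near concave boundaries
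quoted from \cite{kn:CPV}. We proceed differently. By the Green formula, it is enough to bound $u_2$ in $L^2(\Omega)$ by $u_1$
in $L^2$ of a collar of $\Gamma$, where the damping acts. To do so we apply the resolvent to $u_2$ and use the result as a test
function. After its normal derivative on $\Gamma$ has been rescaled, this function can be tested against the equation for $u_1$,
in the collar alone. No boundary value problem in $\Omega$ is ever solved, so the Dirichlet spectrum plays no role.
This argument, given in Section 2, already settles the case $k_1=k_2=1$. In Section 3 both improvements of the exponent are
drawn from a single energy identity in the normal variable. Section 4 concludes the proof.

Several ingredients are borrowed, although we prove them all. The identity (\ref{eq:flux}), the estimate (\ref{eq:collar}) and
the idea of testing against the resolvent appear in Sections 2, 3 and 7 of \cite{kn:V3}. The energy $E$ of Section 3 is the
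Rellich-type functional of \cite{kn:V2}, \cite{kn:V3}. Lemma \ref{lem:data} is a variant of \cite[Lemma 4.3]{kn:V3}, and Lemma
\ref{lem:concave} is a variant of the estimate of Cardoso, Popov and Vodev \cite[Proposition 2.2]{kn:CPV}. The test function in
Lemma \ref{lem:transfer} imitates Hestenes' extension formula \cite{kn:H}. Carrying test functions from one equation to the other
is in the spirit of the work on discreteness in \cite{kn:BCH}, \cite{kn:NN}. The proof of Lemma \ref{lem:comm} is a standard
device of operator theory.

\section{A priori estimates by duality}

The substitutions $(\lambda,m)\to(-\lambda,-m)$ and $(\lambda,u_j)\to(-\overline\lambda,\overline u_j)$ preserve
(\ref{eq:problem}), $|\lambda|$ and ${\rm sign}(m)\,{\rm Im}\,\lambda$. We may therefore assume $m\ge0$, ${\rm Re}\,\lambda\ge1/2$
and $|{\rm Im}\,\lambda|\le1/2$. Put $h=({\rm Re}\,\lambda)^{-1}$, $\kappa={\rm Im}\,\lambda$, and write $\tau_j$ for
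$\tau_j(h^{-1})$. The norm and scalar product are $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ in $L^2(\Omega)$ and $\|\cdot\|_0$,
$\langle\cdot,\cdot\rangle_0$ in $L^2(\Gamma)$. Sobolev norms are semiclassical, that is, built from the derivatives $h\partial$.
Implied constants depend neither on $\lambda$ nor on the solution.

Let $(u_1,u_2)$ solve (\ref{eq:problem}), and set
$$f=u_j|_\Gamma,\quad\omega=c_jh\partial_\nu u_j|_\Gamma,\quad M=\|m^{1/2}u_1\|.$$
The functions $f$ and $\omega$ do not depend on $j$. With $P_j=-h^2n_j^{-1}\nabla c_j\nabla-1$, the equations read
$$P_ju_j=hV_ju_j,\quad V_2=2i\kappa-h\kappa^2,\quad V_1=V_2+i(1+ih\kappa)m/n_1.$$
If $v\in H^2(\Omega)$ vanishes on $\Gamma_0$, the Green formula gives
\begin{equation}\label{eq:green}
\langle n_ju_j,P_jv\rangle=h\langle n_jV_ju_j,v\rangle+h\mathcal{B}_j(v),\quad
\mathcal{B}_j(v):=\langle f,c_jh\partial_\nu v\rangle_0-\langle\omega,v\rangle_0.
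\end{equation}
For $v=u_j$ this shows that $\int_\Omega n_j\,{\rm Im}\,V_j\,|u_j|^2$ is the same for $j=1$ and $j=2$. That is,
\begin{equation}\label{eq:flux}
M^2=2\kappa\left(\|n_2^{1/2}u_2\|^2-\|n_1^{1/2}u_1\|^2\right).
\end{equation}

Near $\Gamma$ we use the normal geodesic coordinates $(t,y)\in\mathbb{R}\times\Gamma$ of the metric $\frac{n_2}{c_2}|dx|^2$, with
$t>0$ in $\Omega$. This metric is conformal to the Euclidean one, so $\partial_\nu=(n_2/c_2)^{1/2}\partial_t$ on $\Gamma$.
Write $\Omega_\epsilon=\{0<t<\epsilon\}$. Fix $\epsilon\in(0,1/2)$ so small that the coordinates are valid for $|t|\le3\epsilon$,
that this collar lies in $\{|x|<R_0+1\}\setminus\overline{\mathcal{O}}$, and that $m>0$ on $\overline{\Omega}_{3\epsilon}$.
(Section 3 imposes two more smallness conditions on $\epsilon$, independent of $\lambda$.) Then
\begin{equation}\label{eq:damp}
\|u_1\|_{L^2(\Omega_{3\epsilon})}\lesssim M.
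\end{equation}
Fix also a real function $\psi(t)\in C_0^\infty(-3\epsilon,3\epsilon)$ equal to $1$ on $[-2\epsilon,2\epsilon]$.

The hypothesis (\ref{eq:res}) enters only through the function $v_j=h^{-1}\chi_0\mathcal{R}_j(h^{-1})(1_\Omega u_j)$.
It vanishes on $\Gamma_0$ and satisfies
\begin{equation}\label{eq:v}
P_jv_j=h1_\Omega u_j\quad\mbox{for}\quad|x|<R_0+2,\qquad\|v_j\|_{H^2}\lesssim\tau_j\|u_j\|.
\end{equation}
This section is devoted to the following estimates.

\begin{Theorem}\label{th:dual}
Assume (\ref{eq:m}), and (\ref{eq:res}) for one index $j$. If $|\kappa|\tau_j$ is less than a suitable constant, then for $j=1$
\begin{equation}\label{eq:u1}
\|u_1\|\lesssim\tau_1M,
\end{equation}
and for $j=2$
\begin{equation}\label{eq:collar}
\|u_2\|\lesssim\tau_2\|u_2\|_{L^2(\Omega_\epsilon)},
\end{equation}
\begin{equation}\label{eq:pair}
\|u_2\|^2\lesssim|\mathcal{B}_2(v_2)|,
\end{equation}
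\begin{equation}\label{eq:crude}
\|u_2\|\lesssim h^{-1}\tau_2M.
\end{equation}
\end{Theorem}

{\it Proof.} Let $\zeta\in C^\infty(\overline\Omega;[0,1])$ vanish near $\Gamma$ and equal $1$ off $\Omega_\epsilon$. We have
$P_j(\zeta v_j)=h\zeta u_j+[P_j,\zeta]v_j$. The last term vanishes off $\Omega_\epsilon$ and has norm $O(h)\|v_j\|_{H^2}$.
So (\ref{eq:green}) with $v=\zeta v_j$ yields
$$\|\zeta^{1/2}u_j\|^2\lesssim\left(\|V_ju_j\|+\|u_j\|_{L^2(\Omega_\epsilon)}\right)\tau_j\|u_j\|.$$
The same bound is obvious for $\|(1-\zeta)^{1/2}u_j\|^2$, and hence
$$\|u_j\|\lesssim\tau_j\left(\|V_ju_j\|+\|u_j\|_{L^2(\Omega_\epsilon)}\right).$$
Since $|V_1|\lesssim|\kappa|+m$ and $|V_2|\lesssim|\kappa|$, absorbing the term $|\kappa|\tau_j\|u_j\|$ and using (\ref{eq:damp})
gives (\ref{eq:u1}) and (\ref{eq:collar}). Next, (\ref{eq:green}) with $j=2$ and $v=v_2$ reads
$$\|n_2^{1/2}u_2\|^2=\mathcal{B}_2(v_2)+O(|\kappa|\tau_2)\|u_2\|^2,$$
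which proves (\ref{eq:pair}). Finally, (\ref{eq:crude}) follows from (\ref{eq:v}), (\ref{eq:pair}) and the next lemma, which is
the key to the paper.
\eproof

\begin{lemma}\label{lem:transfer}
For every $v\in H^2(\Omega_{3\epsilon})$ we have $|\mathcal{B}_2(v)|\lesssim h^{-1}M\|v\|_{H^2(\Omega_{3\epsilon})}$.
\end{lemma}

{\it Proof.} Put $\varrho=(c_2/c_1)|_\Gamma$ and
$$\widetilde v(t,y)=\psi(t)\left((2\varrho(y)-1)\,v(t,y)+(2-2\varrho(y))\,v(t/2,y)\right).$$
On $\Gamma$ we have $\widetilde v=v$ and $\partial_t\widetilde v=\varrho\,\partial_tv$. Hence
$\mathcal{B}_2(v)=\mathcal{B}_1(\widetilde v)$. As $\widetilde v$ vanishes off $\Omega_{3\epsilon}$, (\ref{eq:green}) with $j=1$
and (\ref{eq:damp}) give
$$h|\mathcal{B}_1(\widetilde v)|\lesssim\|u_1\|_{L^2(\Omega_{3\epsilon})}\|\widetilde v\|_{H^2(\Omega_{3\epsilon})}
\lesssim M\|v\|_{H^2(\Omega_{3\epsilon})}.$$
\eproof

\section{A priori estimates near the boundary}

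We now sharpen (\ref{eq:crude}) as follows.

\begin{Theorem}\label{th:sharp}
Assume (\ref{eq:m}), and (\ref{eq:res}) for $j=2$. If $|\kappa|\tau_2$ is less than a suitable constant, then
\begin{equation}\label{eq:sharp}
\|u_2\|\lesssim h^{-(k_1+k_2)/2}\tau_2M.
\end{equation}
\end{Theorem}

By (\ref{eq:crude}) we may take $h$ as small as we please, and we do so throughout this section. An {\it operator of order $k$} will
mean a differential operator on $\Gamma$ of order at most $k$ in $h\partial_y$, with coefficients bounded in $C^\infty$ uniformly
in $t$ and $\lambda$. Primes denote derivatives in $t$.

In our coordinates $g_2=\xi_t^2+r(t,y,\eta)$, with $r$ a positive definite quadratic form in $\eta$. Let $L(t)\ge0$ be the
self-adjoint operator on $L^2(\Gamma)$ with quadratic form $\int_\Gamma r(t,y,d_yw)$, and let $L=L(0)$. Set
$$a_1=\frac{n_1c_2}{c_1n_2},\quad a_2=1,\quad Q_j(t)=h^2L(t)-a_j(t,\cdot).$$
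A comparison of principal symbols shows that
\begin{equation}\label{eq:normal}
a_jP_j=-h^2\partial_t^2+Q_j(t)+h^2Y_j
\end{equation}
with a real vector field $Y_j$ independent of $h$.

Fix $\delta>0$, subject to $a_1\ge1+3\delta$ on $\Gamma$ if $k_1=0$. Take $\chi\in C_0^\infty(\mathbb{R};[0,1])$ equal to $1$ on
$[0,1+\delta]$ and to $0$ on $[1+2\delta,\infty)$. Our only frequency cutoff is the self-adjoint operator
$$A=\chi(h^2L),$$
which acts in the variable $y$.

\begin{lemma}\label{lem:comm}
If $D$ is an operator of order $2$, then $AD$, $DA$ and $h^{-1}[A,D]$ are bounded on $L^2(\Gamma)$, uniformly in $t$ and $\lambda$.
\end{lemma}

{\it Proof.} By elliptic regularity $S=(1+h^2L)^{-1}$ is uniformly bounded from $H^s(\Gamma)$ to $H^{s+2}(\Gamma)$. Since
$AS^{-1}=S^{-1}A$ is uniformly bounded on $L^2(\Gamma)$, so are $AD$ and $DA$. The operator $h^{-1}[D,h^2L]$ is of order $3$, so
$[S,D]=S[D,h^2L]S$ has norm $O(h)$ on $L^2(\Gamma)$. Therefore
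$$[e^{isS},D]=i\int_0^se^{i\sigma S}[S,D]e^{i(s-\sigma)S}d\sigma$$
has norm $O(h|s|)$. Now $A=\theta(S)=(2\pi)^{-1}\int\widehat\theta(s)e^{isS}ds$ for a fixed $\theta\in C_0^\infty(\mathbb{R})$,
and integration in $s$ gives $[A,D]=O(h)$.
\eproof

The high tangential frequencies are controlled by ellipticity. On $X=\mathbb{R}\times\Gamma$ put $P_0=-h^2\partial_t^2+h^2L-1$,
and norm $H^s(X)$ by $\|(P_0+2)^{s/2}z\|_{L^2(X)}$.

\begin{lemma}\label{lem:ell}
Let $\epsilon$ be small enough and $s\in\{0,2\}$. If $z\in H^s(X)$ is supported in $\{|t|<3\epsilon\}$, then
$$\|(1-A)z\|_{H^s}\lesssim\|P_2z\|_{H^{s-2}}+h\|z\|_{H^s}.$$
\end{lemma}

{\it Proof.} The operator $A$ commutes with $P_0$, and $P_0\ge\delta$ on the range of $1-A$. By the spectral theorem,
$z_1=(1-A)z$ satisfies
$$\|z_1\|_{H^s}\le(1+2/\delta)\|P_0z_1\|_{H^{s-2}}.$$
Since $z_1$ is supported in $\{|t|<3\epsilon\}$ and $P_2-P_0=h^2(L(t)-L)+h^2Y_2$, we have
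$$\|(P_2-P_0)z_1\|_{H^{s-2}}\le C(\epsilon+h)\|z_1\|_{H^s}$$
with $C$ independent of $\epsilon$. For small $\epsilon$ and $h$ it follows that $\|z_1\|_{H^s}\lesssim\|P_2z_1\|_{H^{s-2}}$.
It remains to note that $[P_2,A]=[h^2L(t),A]+[h^2Y_2,A]$ is $O(h):H^s\to H^{s-2}$. For the first term this is Lemma
\ref{lem:comm}, and for the second it holds because $h^2Y_2$ itself is $O(h):H^s\to H^{s-2}$.
\eproof

For the low frequencies we view the equations as ordinary differential equations on $I=(0,2\epsilon)$. Let $Y_j^t$ be the
coefficient of $\partial_t$ in $Y_j$, and put
$$U_j=\beta_ju_j,\quad\beta_j=\exp\left(-\frac12\int_0^tY_j^t(s,y)\,ds\right).$$
This substitution removes the first derivative in $t$ from (\ref{eq:normal}), so that
$$-h^2U_j''+Q_jU_j=hD_jU_j$$
with $D_j(t)$ an operator of order $1$. Moreover,
\begin{equation}\label{eq:cauchy}
U_j(0)=f,\quad hU_j'(0)=b_j\omega+h\widetilde b_jf,
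\end{equation}
with fixed functions $b_j,\widetilde b_j\in C^\infty(\Gamma)$, $b_j>0$.

Given $b\in C^\infty(\Gamma)$, let $w=A(bU_j)$. It belongs to $H^2(I;H^k(\Gamma))$ for every $k$, which justifies the computations
below. By Lemma \ref{lem:comm},
\begin{equation}\label{eq:ode}
-h^2w''+Q_jw=hF,\quad\mbox{where}\quad F=\left(AbD_j+h^{-1}[Q_j,A]b+h^{-1}A[Q_j,b]\right)U_j,
\end{equation}
and for almost every $t\in I$
\begin{equation}\label{eq:bounds}
\|w\|_0+\|Q_jw\|_0+\|Q_j'w\|_0+\|F\|_0+\|h^2w''\|_0\lesssim\|U_j\|_0.
\end{equation}
For $z\in H^2(I;L^2(\Gamma))$ write $\mathcal{C}(z)=\|z(0)\|_0+\|hz'(0)\|_0$. The one-dimensional Sobolev inequality in the
variable $t/h$ states that
\begin{equation}\label{eq:sob}
h\,\mathcal{C}(z)^2+\int_I\|hz'\|_0^2\,dt\lesssim\int_I\left(\|z\|_0^2+\|h^2z''\|_0^2\right)dt.
\end{equation}
In particular,
\begin{equation}\label{eq:w}
h\,\mathcal{C}(w)^2+\int_I\|hw'\|_0^2\,dt\lesssim\|u_j\|_{L^2(\Omega_{2\epsilon})}^2.
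\end{equation}
Finally, put $p(t)=\|hw'\|_0^2$, $q(t)=\langle Q_jw,w\rangle_0$ and $E=p-q$. Equation (\ref{eq:ode}) gives the energy identity
\begin{equation}\label{eq:energy}
-E'=\langle Q_j'w,w\rangle_0+2{\rm Re}\,\langle F,hw'\rangle_0.
\end{equation}
We use it first with $j=1$ and then with $j=2$.

\begin{lemma}\label{lem:data}
For each fixed $b\in C^\infty(\Gamma)$ we have $\|A(bf)\|_0+\|A(b\omega)\|_0\lesssim h^{-k_1/2}M$.
\end{lemma}

{\it Proof.} Let $w=A(bU_1)$. In view of (\ref{eq:cauchy}), and since $b$ is arbitrary, it is enough to show that
$\mathcal{C}(w)\lesssim h^{-k_1/2}M$. For $k_1=1$ this is contained in (\ref{eq:w}) and (\ref{eq:damp}). Let $k_1=0$.
By (\ref{eq:energy}), (\ref{eq:bounds}), (\ref{eq:w}) and (\ref{eq:damp}),
$$E(0)\lesssim\int_I\left(|E|+|E'|\right)dt\lesssim M^2.$$
On the other hand, $h^2L\le1+2\delta$ on the range of $A$, and $a_1\ge1+3\delta$ on $\Gamma$. Hence
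$E(0)\ge\|hw'(0)\|_0^2+\delta\|w(0)\|_0^2$.
\eproof

\begin{lemma}\label{lem:concave}
If $\Gamma$ is $g_2$-strictly concave and $\epsilon$ is small enough, then
$$\|u_2\|_{L^2(\Omega_\epsilon)}\lesssim h^{-k_1/2}M+h^{1/2}\|u_2\|.$$
\end{lemma}

{\it Proof.} Split $U_2=w+W$ with $w=AU_2$ and $W=(1-A)U_2$. To bound $W$, let $z\in L^2(X)$ be equal to $\psi U_2$ for $t>0$
and to $0$ for $t<0$. For $v\in C_0^\infty(X)$ we commute $\psi\beta_2$ with $P_2$ and apply (\ref{eq:green}) and Lemma
\ref{lem:transfer}:
$$|\langle n_2z,P_2v\rangle|\lesssim h|\mathcal{B}_2(\psi\beta_2v)|+h\|u_2\|\|v\|_{H^2}\lesssim(M+h\|u_2\|)\|v\|_{H^2}.$$
Since $P_2$ is symmetric for the smooth measure $n_2dx$, this means that $\|P_2z\|_{H^{-2}}\lesssim M+h\|u_2\|$.
Lemma \ref{lem:ell} with $s=0$ now gives
\begin{equation}\label{eq:high}
\int_I\|W\|_0^2\,dt\lesssim M^2+h^2\|u_2\|^2.
\end{equation}

We turn to $w$. With $\varphi=-t$ we have $\{g_2,\{g_2,\varphi\}\}=2\partial_tr$. So for small $\epsilon$ concavity provides a constant
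$\gamma>0$ with $\partial_tr\ge\gamma r$ for $t\in I$, and then $Q_2'\ge\gamma(Q_2+1)$. By (\ref{eq:bounds}) we can fix an
integer $K\ge\max(2,\gamma)$, independent of $\lambda$, such that
$$K^{-1}\|F\|_0^2\le\frac\gamma2\left(\|w\|_0^2+\|W\|_0^2\right).$$
As $2|\langle F,hw'\rangle_0|\le Kp+K^{-1}\|F\|_0^2$, the identity (\ref{eq:energy}) implies
$$-E'\ge\gamma q-Kp+\frac\gamma2\left(\|w\|_0^2-\|W\|_0^2\right).$$
The weight $\phi(t)=(2\epsilon-t)^K$ satisfies $-2\phi'\ge2K\phi\ge(K+\gamma)\phi$ on $I$. Therefore
\begin{equation}\label{eq:weight}
-(\phi E)'\ge(\phi'+\gamma\phi)(p+q)+\frac\gamma2\phi\left(\|w\|_0^2-\|W\|_0^2\right).
\end{equation}
By (\ref{eq:ode}),
$$p+q=h\frac{d}{dt}{\rm Re}\,\langle hw',w\rangle_0+h\,{\rm Re}\,\langle F,w\rangle_0.$$
The function $\phi'+\gamma\phi$ vanishes at $t=2\epsilon$, so an integration by parts, (\ref{eq:bounds}) and (\ref{eq:w}) give
$$\left|\int_I(\phi'+\gamma\phi)(p+q)\,dt\right|\lesssim h\,\mathcal{C}(w)^2+h\|u_2\|^2.$$
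Also $E(0)\le\mathcal{C}(w)^2$, because $Q_2\ge-1$. Integrating (\ref{eq:weight}) over $I$ we thus obtain
$$\int_0^\epsilon\|w\|_0^2\,dt\lesssim\mathcal{C}(w)^2+\int_I\|W\|_0^2\,dt+h\|u_2\|^2.$$
By (\ref{eq:cauchy}) and Lemma \ref{lem:data}, $\mathcal{C}(w)\lesssim h^{-k_1/2}M$. Together with (\ref{eq:high}) this proves
the lemma.
\eproof

{\it Proof of Theorem \ref{th:sharp}.} If $k_2=0$, then (\ref{eq:collar}) and Lemma \ref{lem:concave} give
$$\|u_2\|\lesssim h^{-k_1/2}\tau_2M+h^{1/2}\tau_2\|u_2\|,$$
and the last term can be absorbed since $h^{1/2}\tau_2\to0$.

If $k_2=1$, we split the test function. By (\ref{eq:v}), $z=\psi v_2$ satisfies
$$\|z\|_{H^2}+h^{-1}\|P_2z\|_{L^2}\lesssim\tau_2\|u_2\|.$$
Lemma \ref{lem:transfer} and Lemma \ref{lem:ell} with $s=2$ yield
$$|\mathcal{B}_2((1-A)z)|\lesssim h^{-1}M\|(1-A)z\|_{H^2}\lesssim M\tau_2\|u_2\|.$$
With $b=(c_2n_2)^{1/2}|_\Gamma$ we have $\mathcal{B}_2(Az)=\langle A(bf),hz'(0)\rangle_0-\langle A\omega,z(0)\rangle_0$.
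Hence, by Lemma \ref{lem:data} and (\ref{eq:sob}),
$$|\mathcal{B}_2(Az)|\lesssim h^{-k_1/2}M\,\mathcal{C}(z)\lesssim h^{-(k_1+1)/2}M\tau_2\|u_2\|.$$
Since $\mathcal{B}_2(v_2)=\mathcal{B}_2(z)$, the estimate (\ref{eq:sharp}) follows from (\ref{eq:pair}).
\eproof

\section{Eigenvalue-free regions}

We keep the normalizations of Section 2. Let $\lambda$ lie in the region of Theorem \ref{th:easy} (case $j=1$) or of Theorem
\ref{th:main} (case $j=2$), and let $(u_1,u_2)$ solve (\ref{eq:problem}). We have $h^{-1}\le|\lambda|$ and
$1\le\tau_j\le\tau_j(|\lambda|)$. In particular $|\kappa|\tau_j\le C$, so the estimates of Sections 2 and 3 apply if $C$ is small.

{\it Proof of Theorem \ref{th:easy}.} Here $\kappa\le0$, and (\ref{eq:flux}) and (\ref{eq:u1}) give
$$M^2\lesssim|\kappa|\|u_1\|^2\lesssim|\kappa|\tau_1^2M^2\le CM^2.$$
For small $C$ this forces $M=0$, and then $u_1=0$ by (\ref{eq:u1}). So $u_2$ has zero Cauchy data on $\Gamma$, and it vanishes by
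unique continuation.
\eproof

{\it Proof of Theorem \ref{th:main}.} Here $\kappa>0$, and (\ref{eq:flux}) and (\ref{eq:sharp}) give
$$M^2\lesssim\kappa\|u_2\|^2\lesssim\kappa h^{-k_1-k_2}\tau_2^2M^2\le CM^2.$$
For small $C$ we again get $M=0$. Then $u_2=0$ by (\ref{eq:sharp}), and $u_1=0$ by (\ref{eq:flux}).
\eproof

\end{document}
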